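\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\adv}{\textup{adv}}
\newcommand{\rec}{\textup{rec}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\bn}{\mathbf n}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Pinning by dilute periodic defects at every direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the leading term of the pinning interval of the Bernoulli problem with a periodic array of defects of radius $\delta$, uniformly over all normal directions and in every dimension $d\ge2$. Feldman and Kim found this term, of order $\delta^{d-1}$, for a fixed rational direction. For $d\ge3$ we show that it is an extremal Riemann sum of the single-site capacity function. At irrational directions the width of the interval is, to leading order, $\delta^d$ times the area of the hysteresis loop of one defect, with no Diophantine condition. For $d=2$ the order at irrational directions is $\delta^2\log(1/\delta)$, and a nonzero coefficient converges exactly when the direction has irrationality exponent $2$. We also prove that the advancing capacity of a planar defect is always finite.
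\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A liquid drop on an imperfect surface can rest with any contact angle in a whole interval. This paper concerns the dependence of that interval on the orientation of the contact line, when the imperfections are small and periodically placed. The model is the Bernoulli problem
\begin{equation}\label{e.model}
\Delta u=0\ \text{ in }\{u>0\},\qquad |\nabla u|=Q(x)\ \text{ on }\partial\{u>0\},
\end{equation}
for $u:\R^d\to[0,\infty)$, with the coefficient
\[
Q(x)=Q_\delta(x)=1+\sum_{z\in\Z^d}q\Big(\frac{x-z}\delta\Big).
\]
The defect $q>-1$ is continuous and vanishes outside $B_1$. The pinning interval at $e\in S^{d-1}$ has the endpoints
\begin{align*}
Q^\delta_\adv(e)&=\sup\{\alpha:\ \text{\eqref{e.model} has a supersolution }u\ge\alpha(x\cdot e)_+\},\\
Q^\delta_\rec(e)&=\inf\{\alpha:\ \text{\eqref{e.model} has a subsolution }0\not\equiv u\le\alpha(x\cdot e)_+\}.
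\end{align*}
It consists of the slopes of the plane-like solutions with normal $e$, see \cite{CL,F} and \cite[Section 7]{FK}.

Feldman and Kim \cite[Theorem 1.4]{FK} proved that, for a fixed irreducible $\xi\in\Z^d$ and $e=\xi/|\xi|$,
\begin{equation}\label{e.FK}
Q^\delta_{\adv/\rec}(e)=1+\gamma_d\,\delta^{d-1}|\xi|^{-1}k_{\adv/\rec}(e)+o(\delta^{d-1}).
\end{equation}
Here $\gamma_2=\pi$, $\gamma_d=\frac12(d-2)|\partial B_1|$ for $d\ge3$, and $k_{\adv/\rec}$ are the extremal capacities of a single defect. The error term depends on $\xi$. They left the irrational directions open, and predicted the order $\delta^d$ there. We find the leading term at all directions, with an error that is uniform on the sphere.

\subsection{Statement of main results and ideas}

\subsubsection{The single-site problem}
This is \eqref{e.model} with $Q=1+q$. A solution $w$ is \emph{proper} with direction $e$ if it blows down to $(x\cdot e)_+$ and $w=x\cdot e+o(|x|)$ at infinity in $\{w>0\}$. By \cite[Theorem 4.1]{FK2} it then has, in $\{w>0\}$, the expansion
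\begin{equation}\label{e.expansion}
w(x)=\begin{cases}x\cdot e+k\log|x|+O(1),&d=2,\\ x\cdot e+s-k|x|^{2-d}+O(|x|^{1-d}),&d\ge3.\end{cases}
\end{equation}
One calls $k$ the capacity and $s$ the height. For $d=2$, the numbers $k_\adv(e)\ge0\ge k_\rec(e)$ are the supremum and the infimum of the capacities. For $d\ge3$, \cite{FK} constructs compactly supported functions $\kappa_{\adv/\rec}(s;e)$. They give the largest and smallest capacity at height $s$, for all but countably many $s$, and $k_\adv=\max\kappa_\adv$, $k_\rec=\min\kappa_\rec$.

In the plane $k_\rec$ is known to be finite, while the finiteness of $k_\adv$ was left open in \cite{FK,FK2} unless $q$ is small. We settle this first. Let $Q_{\max}=1+\max q$.

\begin{theorem}\label{t.finite}
If $d=2$, then $k_\adv(e)\le4Q_{\max}^2$ for every $e$.
\end{theorem}

\subsubsection{Periodic media}
Put $\ell=\log(1/\delta)$. Let $H(e)=|\xi|$ if $e=\xi/|\xi|$ with $\xi\in\Z^d$ irreducible, and $H(e)=\infty$ if $e$ is irrational. Define
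\[
h=\begin{cases}\delta\ell,&d=2,\\ \delta,&d\ge3,\end{cases}\qquad\qquad a=\frac1{hH(e)}\in[0,\infty).
\]
The length $h$ is the scale on which a defect can hold back the free boundary, and $a$ is the spacing of $\Z^d\cdot e$ in units of $h$. For a bounded, compactly supported $f:\R\to\R$, its largest Riemann sum with mesh $a$ is
\[
\cS_a[f]=\sup_{s\in\R}\ a\sum_{n\in\Z}f(s+na)\quad(a>0),\qquad \cS_0[f]=\int_\R f.
\]

\begin{theorem}\label{t.3d}
Let $d\ge3$. As $\delta\to0$, uniformly in $e\in S^{d-1}$,
\begin{align*}
Q^\delta_\adv(e)&=1+\gamma_d\delta^d\big(\cS_a[\kappa_\adv(\cdot;e)]+o(1+a)\big),\\
Q^\delta_\rec(e)&=1-\gamma_d\delta^d\big(\cS_a[-\kappa_\rec(\cdot;e)]+o(1+a)\big).
\end{align*}
In particular, uniformly over all irrational $e$,
\[
Q^\delta_{\adv/\rec}(e)=1+\gamma_d\delta^d\int_\R\kappa_{\adv/\rec}(s;e)\,ds+o(\delta^d).
\]
\end{theorem}

In the plane, defects which hold the free boundary at the same time can interact at leading order, and more of the arithmetic of $e$ enters. Let $\zeta$ be a shortest nonzero vector of $\Z^2$ with $0\le\zeta\cdot e\le\delta\ell^2$. Minkowski's theorem gives $|\zeta|\le2/(\delta\ell^2)$. For small $\delta$ set
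\begin{equation}\label{e.params}
A=1+\frac{\log|\zeta|}\ell\in[1,2],\qquad A'=2-A,\qquad\beta=\frac{\zeta\cdot e}h.
\end{equation}
When $\beta>0$ define the piecewise linear functions
\begin{equation}\label{e.Gamma}
\Sigma(\theta)=\frac1A\sum_{n\ge0}(\theta-n\beta)_+,\qquad T(\theta)=\theta+A'\Sigma(\theta),\qquad\Gamma=\Sigma\circ T^{-1}.
\end{equation}
For $k\ge0$ let
\[
D_{\delta,e}(k)=\begin{cases}\cS_a\big[\Gamma\,\one_{(\bar s-\beta,\bar s]}\big]\ \text{ with }\bar s=T(Ak),&\beta>0,\\ ak,&\beta=0.\end{cases}
\]
One should think of $\Gamma(s)$ as the total force of a row of defects $z+\Z\zeta$ when the interface has been pulled a distance $sh$ past the first defect that holds it. That defect lets go at $s=\bar s$.

\begin{theorem}\label{t.2d}
Let $d=2$. The capacities $k_\adv$ and $k_\rec$ are continuous on $S^1$. As $\delta\to0$, uniformly in $e\in S^1$,
\begin{align*}
Q^\delta_\adv(e)&=1+\pi\delta^2\ell\,\big(D_{\delta,e}(k_\adv(e))+o(1+a)\big),\\
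Q^\delta_\rec(e)&=1-\pi\delta^2\ell\,\big(D_{\delta,e}(|k_\rec(e)|)+o(1+a)\big).
\end{align*}
\end{theorem}

For a fixed rational $e$ we have $a\to\infty$, and eventually $\beta=0$, so both theorems reduce to \eqref{e.FK}. For an irrational $e\in S^1$ let
\[
\mu(e)=1+\limsup_{\bn\in\Z^2,\ |\bn|\to\infty}\frac{\log(1/|\bn\cdot e|)}{\log|\bn|}\in[2,\infty]
\]
be the irrationality exponent of its slope.

\begin{corollary}\label{c.irrational}
Let $d=2$, let $e$ be irrational, and write $k=k_\adv(e)$. Then
\[
\limsup_{\delta\to0}\frac{Q^\delta_\adv(e)-1}{\delta^2\log(1/\delta)}=\pi k^2,\qquad
\liminf_{\delta\to0}\frac{Q^\delta_\adv(e)-1}{\delta^2\log(1/\delta)}=\frac{\pi k^2}2\Big(1+\frac1{\mu(e)-1}\Big).
\]
The same holds for $1-Q^\delta_\rec(e)$ with $k=k_\rec(e)$.
\end{corollary}

The limit therefore exists and equals $\pi k^2$ for almost every $e$, and by Roth's theorem for every irrational algebraic slope. The order $\delta^d$ predicted in \cite{FK} is correct for $d\ge3$. For $d=2$ it is too small by a logarithm whenever $k\ne0$.

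The uniformity lets us treat all directions in one medium.

\begin{corollary}\label{c.all}
Assume that $d=2$ and $q\in C^1_c(B_1)$ is nonzero and of one sign, or that $d\ge3$, $q\ge0$, and $q\ge C_d$ on $B_{1/2}$ for a large dimensional constant $C_d$. Then for all small $\delta$
\[
c\,\delta^{d-1}h\le\inf_{e\in S^{d-1}}\big(Q^\delta_\adv(e)-Q^\delta_\rec(e)\big)\le C\delta^{d-1}h,
\]
with $0<c<C$ depending on $d$ and $q$.
\end{corollary}

We now outline the proof. If the lattice points near the interface were equidistributed in height, their forces would average to an integral. This fails for directions very close to a rational one. There the interface follows a lattice layer for a long distance and then crosses to the next layer in a narrow kink. However, the zone in which a layer releases the interface still contains many defects. The layers may thus be treated as continuous, and the kinks then move freely. Their translates form a continuous family of barriers whose slope is again given by the integral.

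We use this description at every direction. In Section \ref{s.linear} we choose a rational approximation of $e$, solve a Peierls--Nabarro equation for the kinks, and concentrate the forces on the lattice sites without changing the mean slope. In Section \ref{s.barriers} we turn the result into strict barriers for \eqref{e.model}. Gluing single-site solutions into one barrier bounds the pinning interval from the inside. Sliding the whole family bounds it from the outside. The argument never examines the structure of the plane-like solutions.

\subsection{Comparison with previous literature}

\subsubsection*{Dilute defects}
The closest work is \cite{FK}. We use its single-site theory and that of \cite{FK2}, in the form recalled in Section \ref{s.setting}, but we do not use \eqref{e.FK}. The gluing of inner and outer solutions across an annulus follows \cite[Section 8]{FK}. Hodograph barriers with a dipole correction appear in \cite[Section 3]{FK2}. The upper bound in \cite{FK} comes from compactness on a fixed period cell of $e^\perp$, which is not available here.

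That hysteresis should equal the density of defects times the area of the loop of one defect, with a logarithmic spring constant in the plane, goes back to the formal theory of Joanny and de Gennes \cite{JdG}. Media with a nontrivial pinning interval at every direction were constructed in \cite[Theorem 1.1]{F}. Corollary \ref{c.all} gives the sharp order of the width for a fixed defect shape.

\subsubsection*{Kinks}
The importance of kinks for contact lines on periodic textures was observed experimentally in \cite{GRTB}. Periodic arrays of kinks in the Peierls--Nabarro model are studied in \cite{MP}. The identity behind our estimate for them is of a known type, see \cite{CSM,T}.

\subsection{Open questions}
We obtain no rate for the error terms. In particular we do not find the order of the width at irrational directions when $d\ge3$ and the hysteresis loop has zero area. Defects on a Poisson cloud, also proposed in \cite{FK}, are not treated.

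\section{Setting and the single-site problem}\label{s.setting}

\subsection{Solution notions}
We use the viscosity notions of \cite[Section 2]{FK}. Let $u\ge0$ be continuous. It is a \emph{supersolution} if, whenever a smooth $\varphi$ touches $u$ from below at $x$ with $\Delta\varphi(x)>0$, we have $u(x)=0$ and $|\nabla\varphi(x)|\le Q(x)$. It is a \emph{subsolution} if, whenever $\varphi$ touches $u$ from above in $\overline{\{u>0\}}$ at $x$ with $\Delta\varphi(x)<0$, we have $u(x)=0$ and $|\nabla\varphi(x)|\ge Q(x)$. The minimum of two supersolutions is a supersolution, the maximum of two subsolutions is a subsolution, and subsolutions are subharmonic.

For a function $U$ of either sign we write
\[
u\preceq U\ \text{ on }X\qquad\text{if}\qquad u\le U\ \text{ on }X\cap\overline{\{u>0\}}.
\]
This relation plays for subsolutions the role that $u\ge U$ plays for supersolutions.

\begin{lemma}\label{l.planes}
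Let $P(x)=x\cdot e+t$, and let $u$ be defined near a closed ball $\overline B$.
\begin{enumerate}
\item If $u$ is a supersolution, $u\ge P$ on $\partial B$, and $Q=1$ on $B\cap\{u=0\}\cap\{P>0\}$, then $u\ge P$ in $B$.
\item If $u$ is a subsolution, $u\preceq P$ on $\partial B$, and $Q=1$ on $B\cap\partial\{u>0\}\cap\{P<0\}$, then $u\preceq P$ in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, then for small $\ep$ the function $u-(1+\ep)P-\ep^2|x|^2$ attains its minimum at an interior point where $u<P$. There $u=0$ and hence $Q=1$, while the test function has slope larger than $1$. For (ii), maximize $u-(1-\ep)P+\ep^2|x|^2$ over $\overline B\cap\overline{\{u>0\}}$.
\end{proof}

The expansions \eqref{e.expansion} have the form $|w-P|\le E$ on $\overline{\{w>0\}}\setminus B_1$, where $P-x\cdot e$ and $E$ are radial. They imply
\begin{equation}\label{e.twosided}
w\ge P-E\quad\text{and}\quad w\preceq P+E\qquad\text{outside a ball }B_{R_0}.
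\end{equation}
Indeed, from a point where $P>E$ we can move along a sphere to the ray $\R_+e$, and then out along the ray, while increasing $P-E$. This path meets no free boundary point and ends in $\{w>0\}$. The radius $R_0$ does not depend on the height $s$.

\subsection{Pinned solutions in $d\ge3$}
We use the following facts from \cite[Theorems 5.1 and 5.2]{FK} and \cite[Theorem 4.1]{FK2}.

\begin{theorem}[Feldman--Kim]\label{t.cite3}
Let $d\ge3$ and fix $e$. The functions $\kappa_\adv$ and $-\kappa_\rec$ are bounded, compactly supported and upper semicontinuous, and they have one-sided limits everywhere. The first is left continuous and the second is right continuous. A proper solution of height $s$ has capacity in $[\kappa_\rec(s),\kappa_\adv(s)]$.

For all $s$ outside a countable set there are proper solutions $w_s^\adv$ and $w_s^\rec$ with height $s$ and capacities $\kappa_\adv(s)$ and $\kappa_\rec(s)$. Their expansions \eqref{e.expansion} hold for $|x|\ge1$ with a constant independent of $s$. They are extremal in every ball $B$:
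\begin{enumerate}
\item a supersolution $u$ with $u>w_s^\adv$ on $\partial B\cap\overline{\{w_s^\adv>0\}}$ satisfies $u\ge w_s^\adv$ in $B$;
\item a subsolution $u$ with $u<w_s^\rec$ on $\partial B\cap\overline{\{u>0\}}$ satisfies $u\le w_s^\rec$ in $B$.
\end{enumerate}
\end{theorem}

For either family we also have
\begin{equation}\label{e.planar}
w_s=(x\cdot e+s)_+\qquad\text{when $|s|$ is large.}
\end{equation}
Indeed, for $s\gg1$ we have $w_s\ge s-C$ on $\partial B_{R_0}$. Since $w_s/Q_{\max}$ is a supersolution for $Q\equiv1$, Lemma \ref{l.planes} gives $w_s>0$ in $B_{R_0}$. For $s\ll-1$, the subharmonic function $w_s$ vanishes on $\partial B_{R_0}$, hence in $B_{R_0}$. In both cases $w_s$ solves the problem with $Q\equiv1$, and Lemma \ref{l.planes} in large balls gives \eqref{e.planar}.

\subsection{Pinned solutions in $d=2$}
Prescribe the data $(x\cdot e+k\log R)_+$ on $\partial B_R$. Let $u_\adv^{k,R}$ be the smallest supersolution of the single-site problem in $B_R$ above $(x\cdot e-1)_+$, and let $u_\rec^{k,R}$ be the largest subsolution below $(x\cdot e+1)_+$. We use \cite[Theorem 4.4]{FK}, which states that as $R\to\infty$
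\begin{equation}\label{e.cite2}
\begin{split}
\sup\{k:\{u_\adv^{k,R}=0\}\cap\overline{B_1}\ne\emptyset\}&\to k_\adv(e),\\
\inf\{k:\overline{\{u_\rec^{k,R}>0\}}\cap\overline{B_1}\ne\emptyset\}&\to k_\rec(e).
\end{split}
\end{equation}
We also use that $k_\rec(e)>-\infty$, by \cite[Theorem 4.1]{FK2}.

\begin{lemma}\label{l.release}
Let $k'>k_\adv(e)$, let $R$ be large depending on $k'$, and let $t\ge k'\log R$. If a supersolution $u$ of the single-site problem near $\overline{B_R}$ satisfies $u\ge x\cdot e+t$ on $\partial B_R$, then it does so in $B_R$. The same holds for subsolutions and the relation $\preceq$, with $k'<k_\rec(e)$ and $t\le k'\log R$.
\end{lemma}

\begin{proof}
Lemma \ref{l.planes} gives $u\ge(x\cdot e-1)_+$. Hence $u\ge u_\adv^{k,R}$ for $k=t/\log R$, and $u>0$ on $\overline{B_1}$ by \eqref{e.cite2}. Now Lemma \ref{l.planes} applies with $P=x\cdot e+t$. For a subsolution we get in turn $u\preceq x\cdot e+1$, $u\le u_\rec^{k,R}$, and $\overline{\{u>0\}}\cap\overline{B_1}=\emptyset$, and we conclude in the same way.
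\end{proof}

\begin{proof}[Proof of Theorem \ref{t.finite}]
Identify $\R^2$ with $\mathbb C$ and $e$ with $i$. Let $b_1=2Q_{\max}$, $b_2=b_1^2$ and $k=b_2-b_1$. For $\im\omega\ge0$ put
\[
X(\omega)=\omega-ik\log(1-i\omega/b_2),\qquad\text{so that}\quad X'(\omega)=\frac{b_1-i\omega}{b_2-i\omega}.
\]
Then $|X'-1|\le k/b_2$, so $\operatorname{Re}X'\ge1/b_1$ and $|X(\omega)|\ge|\omega|/b_1$.

Suppose that a proper solution $w$ has capacity $k'>k$, and let
\[
\phi_t(\omega)=w(X(\omega)-it)-\im\omega.
\]
Writing $x=X(\omega)-it$ and using \eqref{e.twosided}, we find
\[
\phi_t(\omega)\ge-t-k\log(2+|t|)+(k'-k)\log(2+|x|)-C.
\]
So $\phi_t>0$ for $t\ll0$, and $\phi_t\to\infty$ as $|\omega|\to\infty$, locally uniformly in $t$. For $t>w(0)$ there is $y\ge t$ with $X(iy)=it$, and then $\phi_t(iy)<0$. Hence there are $t$ and $\omega_0$ with $\phi_t\ge0=\phi_t(\omega_0)$. This $\phi_t$ is harmonic and nonconstant in the open half-plane, so $\omega_0$ is real.

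Near $x_0=X(\omega_0)-it$ let $U=\im X^{-1}(\cdot+it)$. For small $\ep>0$ the strictly subharmonic function $(1-\ep)U+U^2$ touches $w$ from below at $x_0$. Therefore
\[
Q(x_0)^2\ge|\nabla U(x_0)|^2=\frac{\omega_0^2+b_2^2}{\omega_0^2+b_1^2}>1.
\]
If $|\omega_0|\le b_1$, the fraction is at least $2Q_{\max}^2$. If $|\omega_0|>b_1$, then $|\operatorname{Re}x_0|>1$ and $Q(x_0)=1$. Both cases are impossible.
\end{proof}

\subsection{Riemann sums}
Put $\cM_a=\cS_a/(1+a)$ for $a<\infty$, and $\cM_\infty[f]=\sup f$. A \emph{profile} is a compactly supported Lipschitz function on $\R$. For a profile $g$, the map $a\mapsto\cM_a[g]$ is continuous on $[0,\infty]$. Also $\cM_a$ is monotone, and it is continuous under uniform convergence with bounded supports.

\begin{lemma}\label{l.riemann}
Let $f$ be bounded, compactly supported, and left or right continuous, with one-sided limits everywhere. Let $a\in[0,\infty]$. Then $\cM_a[f]$ is the supremum of $\cM_a[g]$ over profiles $g\le f$. If $f$ is upper semicontinuous, it is also the infimum over profiles $g\ge f$.
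\end{lemma}

\begin{proof}
The inf- and sup-convolutions of $f$ with $n|\cdot|$ are profiles with uniformly bounded supports. They converge monotonically to $f$ off the countable set of discontinuities, which settles $a=0$. For $a>0$, one-sided continuity allows us to restrict the supremum in $\cM_a[f]$ to sums which involve only continuity points. This gives the first claim. If $f$ is upper semicontinuous, the sup-convolutions decrease to $f$ everywhere. The second claim follows, since the maxima of a decreasing sequence of continuous functions on a compact set converge to the maximum of the limit.
\end{proof}

\section{The linearized problem at an arbitrary direction}\label{s.linear}

From now on we work along a sequence $\delta\to0$, with a direction $e$ that may depend on $\delta$. We write $x_d=x\cdot e$, and $x'$ for the projection of $x$ to $e^\perp$. We fix a profile $g$ and numbers $N=N_\delta\to\infty$ with $N\le\ell^{1/4}$. In every dimension
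\begin{equation}\label{e.N}
\delta^{d-1}N^3=o(h).
\end{equation}
Constants may depend on $d$ and $g$, but not on $\delta$ or $e$. Let $\Phi(y)=|y|^{2-d}$ for $d\ge3$ and $\Phi(y)=-\log|y|$ for $d=2$. As a function on $\{y_d>0\}$, it has the Neumann data $\partial_d\Phi=-\gamma_d\boldsymbol\delta_0$, where $\boldsymbol\delta$ denotes a Dirac mass.

\subsection{Lattice layers}
Let $\tau=h/N$, and let $\xi$ be a shortest nonzero vector of $\Z^d$ with $|\xi'|\le\tau$ and $\xi_d>0$. It exists by Minkowski's theorem, and it is irreducible. Put
\[
\rho=C_d\min\{|\xi|,1/\tau\}\ge1,
\]
where $C_d$ is a large dimensional constant.

\begin{lemma}\label{l.lattice}
\begin{enumerate}
\item The lattice $\Z^d\cap\xi^\perp$ has a basis whose lengths add up to at most $\rho$.
\item For $K\ge1$ and $1\le r\le20\rho$, a translate of $\{|x'|\le r,\ |x_d|\le Kh\}$ contains at most $C_KNr^{d-2}$ points of $\Z^d$.
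\item If $\xi'\ne0$, then $a\le1/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two standard facts from the geometry of numbers \cite{GL}. A lattice whose dual has no nonzero vector shorter than $\lambda$ has a basis with lengths at most $C/\lambda$. A symmetric convex body whose lattice points span the space contains at most $C\,\mathrm{volume}/\mathrm{covolume}$ of them.

(i) The dual lattice is the projection of $\Z^d$ to $\xi^\perp$. A nonzero element $\bn^\perp$ has length $|\bn\wedge\xi|/|\xi|\ge1/|\xi|$. We may assume that $\bn=\bn^\perp+t\xi$ with $|t|\le1/2$. If $|\bn^\perp|<\tau/2$, then $|\bn'|\le\tau$ and $|\bn|<|\xi|$, contrary to the choice of $\xi$. So $|\bn^\perp|\ge\max\{1/|\xi|,\tau/2\}$.

(ii) By taking differences, it suffices to count the lattice points of $\{|x'|\le2r,\ |x_d|\le2Kh\}$. Let $j$ be the dimension of their span. If $j=d$, there are at most $Chr^{d-1}\le CNr^{d-2}$ of them. If $j\le d-2$, there are at most $Cr^{d-2}$. If $j=d-1$, the span is $\bn^\perp$ for an irreducible $\bn$, where now $\bn^\perp$ denotes the orthogonal hyperplane. The covolume is $|\bn|$, and $x_d$ has gradient of length $|\bn'|/|\bn|$ along this hyperplane. So the number of points is at most
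\[
Cr^{d-2}\min\{r/|\bn|,\ h/|\bn'|\}.
\]
Either $|\bn'|>\tau$ or $|\bn|\ge|\xi|\ge\rho/C_d$, and the bound follows in both cases.

(iii) If $e=\bn/|\bn|$ with $\bn$ irreducible, then $1\le|\bn\wedge\xi|=|\bn||\xi'|\le H(e)h/N$.
\end{proof}

\subsection{A periodic array of kinks}
The next estimates hold however far apart the kinks are.

\begin{lemma}\label{l.kinks}
Let $W\in C^{1,1}(\R)$ be periodic with $|W|\le Fh$, $|W'|\le F$ and $|W''|\le F/h$. Let $p>0$ and $L=h/(F+p)$. There is a bounded harmonic function $\psi$ on $\{y_2>0\}\subset\R^2$, which is $C^1$ up to the boundary, such that
\[
\partial_2\psi=W'(py_1+\psi)\ \text{ on }\{y_2=0\},\qquad|\nabla\psi|\le CF,\qquad|D^2\psi|\le\frac{CFL^{1/2}}{y_2^{1/2}(L+y_2)}.
\]
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Let $W$ have period $pY$. Among functions which are $Y$-periodic in $y_1$, minimize
\[
\frac12\int_0^Y\!\!\int_0^\infty|\nabla\psi|^2\,dy_2\,dy_1+\int_0^YW(py_1+\psi(y_1,0))\,dy_1.
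\]
The energy is unchanged when $pY$ is added to $\psi$, so a minimizer exists. It solves the stated problem. Its Neumann data are bounded, hence H\"older continuous by the equation, so $\psi$ is bounded and $C^1$ up to the boundary.

Let $\theta(y_1)=py_1+\psi(y_1,0)$ and $G=p+\partial_1\psi-i\partial_2\psi$. The function $G$ is bounded and holomorphic, it tends to $p$ as $y_2\to\infty$, and $|\im G|\le F$. On the boundary $\im G^2=-2\partial_1[W(\theta)]$. If $\widetilde W$ is the bounded harmonic extension of $W(\theta)$, it follows that
\[
G^2-p^2=-2(\partial_2\widetilde W+i\partial_1\widetilde W),\qquad\text{so}\quad|G^2-p^2|\le CFh/y_2.
\]
Since $|G-p||G+p|\ge|\im G|\max\{|\im G|,p\}$, we get
\[
(F+p)|\im G|^2\le2F|G^2-p^2|\le CF^2h/y_2.
\]
The interior gradient estimate now gives
\begin{equation}\label{e.Gfar}
|G'|\le CFL^{1/2}y_2^{-3/2}.
\end{equation}
Let $M=\max\{\|\theta'\|_\infty,F+p\}$. The boundary values of $\im G$ are bounded by $F$ and have Lipschitz constant $FM/h$. Their $C^{1/2}$ seminorm is thus at most $CF(M/h)^{1/2}$, and
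\begin{equation}\label{e.Gnear}
|G'|\le CF(M/h)^{1/2}y_2^{-1/2}.
\end{equation}
Integrating \eqref{e.Gnear} over $y_2<L$ and \eqref{e.Gfar} over $y_2>L$ yields
\[
|G-p|\le CF\big(M/(F+p)\big)^{1/2}.
\]
In particular $M\le F+p+C\sqrt{FM}$, so $M\le C(F+p)$. The last three displays give the lemma.
\end{proof}

Choose the first coordinate axis in $e^\perp$ so that $\xi=\xi_d(e-pe_1)$ with $p\ge0$. The layer $\{z\cdot\xi=n\}$ is then the graph $z_d=pz_1+n/\xi_d$. Its lattice points project onto a translate of a fixed lattice in $e^\perp$ of covolume $\xi_d$. Define
\[
V(\theta)=\frac{\gamma_d\delta^{d-1}}{\xi_d}\sum_{n\in\Z}g\Big(\frac{\theta+n/\xi_d}h\Big),\qquad F=C\delta^{d-1}\Big(h+\frac1{\xi_d}\Big),\qquad L=\frac h{F+p}.
\]
The function $V$ is periodic, with mean $\bar V=\gamma_d\delta^{d-1}h\int g$. The integral of $|V|$ over a period is at most $C\delta^{d-1}h/\xi_d$. So a primitive $W$ of $V-\bar V$ satisfies the hypotheses of Lemma \ref{l.kinks}. By the definition of $\rho$,
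\begin{equation}\label{e.scales}
F\le C\delta^{d-1},\qquad F\rho\le C\delta^{d-1}N=o(h),\qquad p\rho\le C\tau=o(h).
\end{equation}

For $t\in\R$ we define
\begin{align*}
\psi^t(y)&=t+\psi(y_1+t/p,\,y_d),&\lambda^t&=\bar V,&&\text{if }p>0,\\
\psi^t(y)&=t,&\lambda^t&=V(t),&&\text{if }p=0.
\end{align*}
In both cases $\partial_d\psi^t=V(py_1+\psi^t)-\lambda^t$ on $e^\perp$. If $p=0$ then $\xi_d=H(e)$, and if $p>0$ then $a\le1/N$. Hence
\begin{equation}\label{e.flux}
\max_t(\pm\lambda^t)=\gamma_d\delta^{d-1}h\big(\cS_a[\pm g]+o(1)\big).
\end{equation}

We often omit $t$, and all estimates are uniform in $t$. The normalized height of a site, and the set of sites near the interface, are
\[
s_z=\frac{z_d+\psi^t(z')}h,\qquad Z=\{z\in\Z^d:|s_z|\le K_0\}.
\]
Here $K_0$ is any fixed number with $\operatorname{supp}g\subset[1-K_0,K_0-1]$. By \eqref{e.scales},
\begin{equation}\label{e.slab}
z,\tilde z\in Z\ \text{ and }\ |z'-\tilde z'|\le40\rho\quad\Longrightarrow\quad|z_d-\tilde z_d|\le(2K_0+1)h.
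\end{equation}
So distinct sites of $Z$ have projections at least $1/2$ apart. Moreover, by Lemma \ref{l.lattice},
\begin{equation}\label{e.count}
\#\{z\in Z:|z'-y|\le r\}\le CNr^{d-2}\qquad(y\in\R^d,\ 1\le r\le20\rho).
\end{equation}

\subsection{From layers to point charges}
Fix a smooth radial probability density which is positive exactly on $B_1$. Let $\Phi^r$ be the convolution of $\Phi$ with its rescaling to $B_r$. Then $\Phi^r=\Phi$ outside $B_r$ and $\Delta\Phi^r<0$ inside. We use $r=b\delta$, where $b$ is a large constant chosen in Section \ref{s.barriers}. Set
\[
\varpi(r)=\frac1{(1+r)^2}+\frac\rho{(\rho+r)^2}+\frac{L^{1/2}}{(1+r)^{1/2}(L+1+r)}.
\]
Then $\sup\varpi+\int_0^\infty\varpi\le C$.

\begin{definition}\label{d.linear}
A \emph{linear barrier of sign $\pm$}, with flux $\lambda$ and charges $(k_z)_{z\in Z}$, is a smooth function $v$ on $\{y_d\ge0\}$, bounded together with all its derivatives, such that $|k_z|\le C$ and:
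\begin{enumerate}
\item $\partial_dv=-\lambda$ on $e^\perp$, and $\pm\big(\Delta v+\delta^{d-1}\sum_zk_z\Delta\Phi^{b\delta}(\cdot-z')\big)\ge0$;
\item in $B_{1/20}(z')$, the first and second derivatives of $v+\delta^{d-1}k_z\Phi^{b\delta}(\cdot-z')$ are bounded by $C\delta^{d-1}N$;
\item outside these balls, $|\nabla v|\le C\delta^{d-1}N$ and $|D^2v|\le C\delta^{d-1}N\varpi(y_d)$.
\end{enumerate}
The constants $C$ must be independent of $b$ and $\delta$, for $\delta$ small depending on $b$. We set $k_z=0$ for $z\notin Z$.
\end{definition}

\begin{proposition}\label{p.linear}
For each $t$ there is a linear barrier $v^t$, of both signs, with flux $\lambda^t$ and charges $m_z$, with the following properties.
\begin{enumerate}
\item Each $m_z$ is an average of values of $g$ at distance $o(1)$ from $s_z$.
\item For $y\in e^\perp$,
\begin{equation}\label{e.value}
v^t(y)=\psi^t(y)-\delta^{d-1}\!\!\sum_{|z'-y|\le8\rho}\!\!m_z\big(\Phi^{b\delta}(y-z')-\Phi(\rho e)\big)+O(\delta^{d-1}N).
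\end{equation}
\item For fixed $\delta$, the functions $v^t-t$ and their derivatives are bounded uniformly in $t$. Also $v^t(y)$ and $m_z$ are Lipschitz in $t$, uniformly in $y$ and $z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Project the basis of Lemma \ref{l.lattice} to $e^\perp$, and let $\chi$ be the product of the hat functions $(1-|\cdot|)_+$ of the coordinates in this basis. It is supported in $\overline{B_\rho}$ and has integral $\xi_d$. For every $n$ and every $\bar y\in e^\perp$,
\begin{equation}\label{e.hat}
\sum_{z\cdot\xi=n}\chi(\bar y-z')=1,\qquad\sum_{z\cdot\xi=n}\chi(\bar y-z')z'=\bar y.
\end{equation}
Define
\begin{gather*}
g_n(\bar y)=g\Big(\frac{p\bar y_1+n/\xi_d+\psi^t(\bar y)}h\Big),\qquad m_z=\frac1{\xi_d}\int_{e^\perp}\chi(\bar y-z')g_{z\cdot\xi}(\bar y)\,d\bar y,\\
\mathcal K_n(y,\bar y)=\sum_{z\cdot\xi=n}\chi(\bar y-z')\Phi(y-z')-\Phi(y-\bar y).
\end{gather*}
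Property (i) follows from \eqref{e.scales}, and it shows that $m_z=0$ off $Z$. By \eqref{e.hat} and Taylor's formula, $|\mathcal K_n|\le C\rho^2|y-\bar y|^{-d}$ when $|y-\bar y|\ge2\rho$. Also $\delta^{d-1}\xi_d^{-1}\sum_n|g_n|\le CF$. So we can define
\[
v^0(y)=\psi^t(y)-\frac{\delta^{d-1}}{\xi_d}\int_{e^\perp}\sum_ng_n(\bar y)\mathcal K_n(y,\bar y)\,d\bar y,
\]
and the region $|y-\bar y|\ge2\rho$ contributes $O(F\rho)$. The function $v^0$ is harmonic in $\{y_d>0\}$. In its Neumann data the continuous density cancels $V$, leaving
\begin{equation}\label{e.neumann}
\partial_dv^0=\gamma_d\delta^{d-1}\sum_zm_z\boldsymbol\delta_{z'}-\lambda^t.
\end{equation}
We let $v^t=v^0+\delta^{d-1}\sum_zm_z(\Phi-\Phi^{b\delta})(\cdot-z')$. It satisfies Definition \ref{d.linear}(i) with equality.

For $y_d\ge2\rho$ we have $|v^0-\psi^t|\le CF\rho$. Interior estimates and Lemma \ref{l.kinks} then give Definition \ref{d.linear}(iii) for $y_d\ge4\rho$.

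Next fix $y^0\in e^\perp$, let $|y-y^0|\le6\rho$, and split the integral at $|\bar y-y^0|=10\rho$. The outer part is $O(F\rho)$. In the inner part we may replace $\Phi$ by $\Phi-\Phi(\rho e)$, by \eqref{e.hat}. The term with $\Phi(y-\bar y)$ then contributes $O(F\rho)$. So do the sites with $|z'-y^0|>8\rho$, since their total weight is $O(F\rho^{d-1})$ and their kernels are $O(\rho^{2-d})$. The other sites receive their full charge. Using $|\nabla\psi^t|\le CF$, we obtain
\[
v^t(y)=\psi^t(y^0)-\delta^{d-1}\!\!\sum_{|z'-y^0|\le8\rho}\!\!m_z\big(\Phi^{b\delta}(y-z')-\Phi(\rho e)\big)+v_{\rm reg}(y),
\]
with $|v_{\rm reg}|\le CF\rho$. This gives \eqref{e.value}. By \eqref{e.neumann}, $v_{\rm reg}+\lambda^ty_d$ extends evenly to a harmonic function in $B_{6\rho}(y^0)$. Hence $|\nabla v_{\rm reg}|+\rho|D^2v_{\rm reg}|\le CF$ in $B_{5\rho}(y^0)$. Summing \eqref{e.count} over dyadic shells, the sites at distance at least $1/20$ from $y$ contribute at most $C\delta^{d-1}N(1+y_d)^{-j}$ to the derivatives of order $j=1,2$. This proves the remaining bounds of Definition \ref{d.linear}.

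For fixed $\delta$, the same representations bound all derivatives of $v^t-t$. Finally, $\psi^t$ and $(g_n)$ are Lipschitz in $t$, and $v^t-\psi^t$ and $m_z$ are bounded linear functions of $(g_n)$ in the norm $\sup_{\bar y}\sum_n|g_n|$. This gives (iii).
\end{proof}

\section{Barriers for the free boundary problem}\label{s.barriers}

\subsection{The nonlinear correction}
For a linear barrier $v$, a function $U$ on $\R^d$, and any $z\in\Z^d$, we write
\[
\sigma_z=\frac{z_d+v(z')}\delta,\qquad U_z(x)=\frac{U(z+\delta x)}\delta.
\]
The number $\sigma_z$ measures the position of the defect at $z$ relative to the free boundary of the barrier. The sign $+$ will produce subsolutions, and the sign $-$ supersolutions.

\begin{lemma}\label{l.nonlinear}
There are $C_*$ and $b_*$, depending only on the constants in Definition \ref{d.linear}, with the following property. Fix $b\ge b_*$. Let $v$ be a linear barrier of sign $\pm$, and let $\alpha=1+o(1)$ satisfy
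\begin{equation}\label{e.alpha}
\pm(\alpha-1-\lambda)\ge C_*\delta^{2d-2}N^3.
\end{equation}
Then for small $\delta$ there are a Lipschitz function $U:\R^d\to\R$, a number $\eta\in(0,\delta^2)$, and compact sets $\mathrm{core}(z)\subset B_{(|\sigma_z|+3b)\delta}(z)$, such that:
\begin{enumerate}
\item $U$ is smooth in $\{U>-\eta\}$. Outside the cores of the sites with $\pm k_z<0$, we have $\pm(|\nabla U|-1)\ge\eta$ in $\{|U|<\eta\}$, and $\pm\Delta U$ has a positive lower bound in $\{-\eta<U<M\}$ for each $M$.
\item $|U|\ge\delta$ in $B_\delta(z)$ whenever $|\sigma_z|\ge6$.
\item $\pm(U/\alpha-x_d)\le\sup(\pm v)+2\delta$.
\item Fix $S$ and $R$. Let $z\in Z$, $|\sigma_z|\le S$ and $|x|\le R$. If $d\ge3$, then
\begin{equation}\label{e.local3}
U_z(x)=x_d+\sigma_z+k_z\Phi^b(0)-k_zG_z(x)+o(1),
\end{equation}
where $G_z\ge c_1(1+|x|)^{2-d}$, and $|G_z-|x|^{2-d}|\le C|x|^{1-d}$ for $|x|\ge1$. The constants $c_1\in(0,1]$ and $C$ do not depend on $R$. If $d=2$, then for small $\delta$
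\begin{equation}\label{e.local2}
\big|U_z(x)-x_d-\sigma_z-k_z\log(2+|x|)\big|\le C\log(2+S),
\end{equation}
where $C$ depends on neither $R$ nor $S$.
\end{enumerate}
For the family $v^t$, with a common $\alpha$ and fixed $\delta$, the bounds in \textup{(i)} are uniform in $t$. Moreover $U^t(x)$ is Lipschitz in $t$ uniformly in $x$, and it tends to $+\infty$ or $-\infty$ together with $t$.
\end{lemma}

\begin{proof}
Fix a smooth $\omega$ on $\{y_d\ge0\}$, with $\partial_d\omega>0$ on the boundary, such that
\[
\omega(y)=|y|^{3-2d}+y_d|y|^{2-2d}\qquad\text{for }|y|\ge1/2.
\]
In that region
\[
\Delta\omega=(d-1)\big[(2d-3)|y|^{1-2d}+2(d-2)y_d|y|^{-2d}\big]\ge|y|^{1-2d}.
\]
Let $\phi$ be a radial cutoff which equals $1$ on $B_{1/40}$ and is supported in $B_{1/20}$. With a large constant $K$ put $\hat v=v\pm\cC$, where
\[
\cC=K\delta^{2d-2}\bigg[\sum_{z\in Z}|k_z|\,\phi(y-z')(b\delta)^{3-2d}\omega\Big(\frac{y-z'}{b\delta}\Big)-N^3\int_0^{y_d}\!\!\int_r^\infty\varpi\bigg].
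\]
We choose $K$ first, then $b\gg K$, and then $\delta$. In $B_{1/20}(z')$ write $\varrho=b\delta+|y-z'|$. Outside these balls, the terms containing $k_z$ below are to be omitted. With constants independent of $K$ and $b$,
\[
|\nabla\hat v|\le C\delta^{d-1}(|k_z|\varrho^{1-d}+N)\le\tfrac14,\qquad|D^2\hat v|\le C\delta^{d-1}(|k_z|\varrho^{-d}+N\varpi).
\]
Since $N\varrho^{-d}\le\varrho^{1-2d}+N^3$, it follows that
\begin{align*}
|\nabla\hat v||D^2\hat v|&\le C\mathcal E,\qquad\text{where }\ \mathcal E=\delta^{2d-2}(|k_z|\varrho^{1-2d}+N^3\varpi),\\
|\nabla\hat v|^2&\le C\delta^{2d-2}(|k_z|\varrho^{2-2d}+N^2).
\end{align*}
The terms produced by $\phi$ are $O(K\delta^{2d-2})$, and they are absorbed because $N\to\infty$. Hence
\begin{align*}
\Delta\cC&\ge cK\mathcal E&&\text{outside the balls }B_{b\delta/2}(z'),\\
\partial_d\cC&\ge K\delta^{2d-2}(c|k_z|\varrho^{2-2d}-CN^3)&&\text{on }e^\perp.
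\end{align*}
In $B_{b\delta/2}(z')$, the Laplacian of the first part of $\cC$ is $O(K\delta^{2d-2}|k_z|\varrho^{1-2d})$. If $\pm k_z\ge0$, then in the same ball
\[
\pm\Delta v\ge c|k_z|\delta^{d-1}(b\delta)^{-d}\ge cb^{d-1}\delta^{2d-2}|k_z|\varrho^{1-2d},
\]
which dominates for $b\gg K$. So $\pm\Delta\hat v\ge cK\mathcal E$ outside the balls $B_{b\delta}(z')$ with $\pm k_z<0$.

Extend $\hat v$ evenly in $y_d$. Since $|\nabla\hat v|\le1/4$, the equation
\begin{equation}\label{e.hodograph}
Y=x_d+\hat v(x',Y)
\end{equation}
defines a Lipschitz function $Y(x)$. It is smooth where $Y>0$, and there, with $\hat v$ evaluated at $y=(x',Y)$,
\[
\nabla Y=\frac{(\nabla'\hat v,1)}{1-\partial_d\hat v},\qquad(1-\partial_d\hat v)\Delta Y=\Delta\hat v+O(|\nabla\hat v||D^2\hat v|).
\]
Let $\mathrm{core}(z)=\{x:|y-z'|\le b\delta\}$. For $K$ large we get $\pm\Delta Y\ge\delta^{2d-2}\varpi(Y)$ outside the excluded cores. On $\{y_d=0\}$, for $K$ and then $C_*$ large,
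\[
\pm\Big(\alpha\sqrt{1+|\nabla'\hat v|^2}-(1-\partial_d\hat v)\Big)\ge\pm(\alpha-1-\lambda)-|\nabla\hat v|^2+\partial_d\cC\ge\delta^{2d-2}.
\]
For fixed $\delta$ the Hessian of $\hat v$ is bounded, so half of this inequality persists in a strip above $\{y_d=0\}$. Therefore $U=\alpha Y-\eta$ satisfies (i) for small $\eta$.

The first part of $\cC$ is bounded by $CKb^{3-2d}\delta\le\delta$. The second part is nonpositive and vanishes on $e^\perp$. Together with \eqref{e.hodograph} and $|\nabla\hat v|\le1/4$, this gives (ii), (iii) and the location of the cores. The statements about $U^t$ follow in the same way from Proposition \ref{p.linear}(iii).

For (iv), let $z'+\delta\tilde y$ be the point $y$ associated with $z+\delta x$. Then $\tilde y$ is bounded, $\tilde y'=x'$, and $U_z(x)=\tilde y_d+o(1)$. By Definition \ref{d.linear}(ii),
\[
\tilde y_d=x_d+\sigma_z-k_z\big(\Phi^b(\tilde y)-\Phi^b(0)\big)\pm K|k_z|b^{3-2d}\omega(\tilde y/b)+o(1),
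\]
with $\omega$ extended evenly. The term with $\omega$ is at most $CK|k_z|(b+|\tilde y|)^{3-2d}$. If $d\ge3$, this is at most $\frac12|k_z|\Phi^b(\tilde y)$, and $|\tilde y-x|\le S+C$. This proves \eqref{e.local3}. If $d=2$, then
\[
\tilde y_d=x_d+\sigma_z+k_z\log(2+|\tilde y|)+O(1).
\]
Hence $|\tilde y-x|\le S+|\tilde y|/2+C$, so $\log(2+|\tilde y|)$ and $\log(2+|x|)$ differ by at most $C\log(2+S)$. This proves \eqref{e.local2}.
\end{proof}

By \eqref{e.N}, the loss of slope in \eqref{e.alpha} is $o(\delta^{d-1}h)$.

\subsection{Gluing and sliding}
Fix constants $S\ge6$, $r\ge S+3b$, $R>2r$ and $c>0$, and let $\delta$ be small. We call $z$ a \emph{contact site} if $|\sigma_z|\le S$. In the next two lemmas we assume that
\begin{equation}\label{e.contact}
\text{every site with $\pm k_z<0$ is a contact site.}
\end{equation}
Let $\cH_S$ be the union of the balls $B_{r\delta}(z)$ with $|\sigma_z|\le S$. Outside $\cH_S$ the inequalities of Lemma \ref{l.nonlinear}(i) hold, and $Q_\delta=1$ wherever $|U|<\eta$.

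A single-site solution $w$ \emph{fits} $U$ at $z$ if
\begin{align*}
&w\ge U_z+c\ \text{ in }B_{2r}\setminus B_r,&&w\preceq U_z-c\ \text{ on }\partial B_R&&\text{(sign $+$)},\\
&w\preceq U_z-c\ \text{ in }B_{2r}\setminus B_r,&&w\ge U_z+c\ \text{ on }\partial B_R&&\text{(sign $-$)}.
\end{align*}

\begin{lemma}[Gluing]\label{l.glue}
Suppose that some single-site solution fits $U$ at each contact site. Then $Q_\adv^\delta(e)\ge\alpha$ for the sign $-$, and $Q_\rec^\delta(e)\le\alpha$ for the sign $+$.
\end{lemma}

\begin{proof}
Take the sign $-$. Around each contact site replace $(U_z)_+$ by $w$ in $B_r$, and by $\min\{w,(U_z)_+\}$ in $B_R\setminus B_r$. The new function equals $w$ in $B_{2r}$ and equals $(U_z)_+$ near $\partial B_R$. We thus obtain a supersolution of \eqref{e.model} in $\R^d$. The contact sites have bounded $z_d$, so by Lemma \ref{l.nonlinear}(iii) it lies above $\alpha(x_d-C_\delta)_+$. A lattice translate of it lies above $\alpha(x_d)_+$. For the sign $+$, the maximum gives in the same way a nonzero subsolution below $\alpha(x_d+C_\delta)_+$.
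\end{proof}

\begin{lemma}[Sliding]\label{l.slide}
Let $U^t$ be the barriers of sign $+$ obtained from $v^t$ with a common $\alpha$. Assume the following for every $t$ and every contact site $z$.
\begin{quote}
If $u$ is a supersolution of the single-site problem near $\overline{B_R}$ with $u\ge U_z^t$ on $\partial B_R$, then $u\ge U^t_z+c$ in $B_{2r}\setminus B_r$. If $|\sigma_z|\ge S-1$, this holds in all of $B_{2r}$.
\end{quote}
Then $Q_\adv^\delta(e)\le\alpha$. For the sign $-$, assume the same for subsolutions, with the relations $u\preceq U_z^t$ and $u\preceq U_z^t-c$. Then $Q_\rec^\delta(e)\ge\alpha$.
\end{lemma}

\begin{proof}
Here $\delta$ is fixed. Suppose that $u\ge\alpha'(x_d)_+$ is a supersolution with $\alpha'>\alpha$. Since $U^t\le\alpha(x_d+t+C_\delta)$, the inequality
\begin{equation}\label{e.order}
u\ge U^t\qquad\text{outside }\cH_S^t
\end{equation}
holds for $t\ll0$. Fix $t_1$. We claim that there is $c'>0$ such that, for $t\le t_1$, \eqref{e.order} implies
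\begin{equation}\label{e.strict}
u\ge U^t+c'\qquad\text{outside }\cH_{S-1}^t.
\end{equation}
In the balls $B_{2r\delta}(z)$ around contact sites this is our assumption. For any other point $x_0$, the ball $\overline{B_\delta(x_0)}$ misses $\cH_S^t$. Suppose that $(u-U^t)(x_0)<\ep\delta^2$. Then $u-U^t+\ep|x-x_0|^2$ attains its minimum over this ball at an interior point $x_1$, and $0\le(u-U^t)(x_1)<\ep\delta^2$. For small $\ep$ we have $U^t(x_1)>-\eta$. Since $\alpha'>\alpha$, we also have $U^t(x_1)<M$, with $M$ independent of $x_0$ and $t\le t_1$.

So for small $\ep$ the test function $U^t-\ep|x-x_0|^2$ is strictly subharmonic at $x_1$. Hence $u(x_1)=0$ and $|\nabla U^t(x_1)|\le Q_\delta(x_1)+2\ep\delta$. But now $|U^t(x_1)|<\eta$, so $Q_\delta(x_1)=1$ and $|\nabla U^t(x_1)|\ge1+\eta$. This is impossible for small $\ep$, which proves the claim.

Both $U^t$ and $\sigma_z^t$ are uniformly Lipschitz in $t$. So \eqref{e.strict} at $t$ implies \eqref{e.order} on an interval of fixed length to the right of $t$. Therefore \eqref{e.order} holds up to $t_1$, and hence for all $t$. This is absurd, because $U^t(x)\to+\infty$ for every $x$.

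For the sign $-$, let $u\le\alpha'(x_d)_+$ be a subsolution with $\alpha'<\alpha$. Then $u\preceq U^t$ for $t\gg0$. We decrease $t$ and repeat the argument, now minimizing $U^t-u+\ep|x-x_0|^2$ over $\overline{\{u>0\}}\cap\overline{B_\delta(x_0)}$. We find that $u\preceq U^t$ outside $\cH_S^t$ for all $t$. So $u$ vanishes outside the disjoint balls $B_{r\delta}(z)$, $z\in\Z^d$. Since $u$ is subharmonic, $u\equiv0$.
\end{proof}

To bound $Q^\delta_\adv$ from below we glue at a parameter $t$ which maximizes $\lambda^t$. To bound it from above we slide, which requires \eqref{e.alpha} for all $t$. By \eqref{e.flux}, in both cases we can take
\begin{equation}\label{e.slope}
\alpha=1+\gamma_d\delta^{d-1}h\big(\cS_a[g]+o(1)\big).
\end{equation}
Likewise, both bounds for $Q^\delta_\rec$ use $\alpha=1-\gamma_d\delta^{d-1}h(\cS_a[-g]+o(1))$.

\section{Asymptotics in $d\ge3$}

\begin{proposition}\label{p.3d}
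Suppose that $\delta\to0$, $e\to e_*$ and $a\to a_*\in[0,\infty]$. Then
\[
\frac{Q_\adv^\delta(e)-1}{\gamma_d\delta^d(1+a)}\to\cM_{a_*}[\kappa_\adv(\cdot;e_*)],\qquad\frac{1-Q_\rec^\delta(e)}{\gamma_d\delta^d(1+a)}\to\cM_{a_*}[-\kappa_\rec(\cdot;e_*)].
\]
\end{proposition}

\begin{proof}
Take $N=\ell^{1/4}$. Let $(\kappa,w_s)$ be either family of Theorem \ref{t.cite3} for the direction $e_*$, and fix either sign. By \eqref{e.planar} we can choose $S\ge6$ so that $\kappa(s)=0$ and $w_s$ is planar for $|s|\ge S-3$. Let $g_0$ be a profile with $\pm(g_0-\kappa)\ge0$. Let $\vartheta\ge0$ be a profile equal to $1$ on $[-S-2,S+2]$. We use the barriers built from $g=g_0\pm3\ep\vartheta$, with $\ep>0$ small and $K_0\ge S+1$.

By \eqref{e.count}, the sites at distance at least $1/4$ from $y$ contribute $O(\delta^{d-1}N\ell)=o(\delta)$ to \eqref{e.value}. Since $\Phi^b(0)=Cb^{2-d}$, for large $b$ we obtain
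\[
|\sigma_z-s_z|\le1\quad(z\in\Z^d),\qquad\sigma_z+m_z\Phi^b(0)=s_z+o(1)\quad(z\in Z).
\]
So the contact sites lie in $Z$. A site with $\pm m_z<0$ has $|s_z|\le S-2$, so \eqref{e.contact} holds.

Let $z$ be a contact site, and put $\ep_r=c_1\ep(1+2r)^{2-d}$. Choose $s$ outside the exceptional countable set with $\pm(s_z-s)\in[\ep_r/2,\ep_r]$. For large $r$ and small $\delta$ we have $\pm(m_z-\kappa(s))\ge2\ep$. Let $P=x\cdot e_*+s-\kappa(s)|x|^{2-d}$. By \eqref{e.local3}, for $1\le|x|\le R$,
\[
\pm(P-U_z)=-|s_z-s|+|m_z-\kappa(s)|\,|x|^{2-d}+O(|x|^{1-d})+o(1).
\]
The errors in the expansion of $w_s$ are also $O(|x|^{1-d})$. For large $r$ the second term dominates in $B_{2r}\setminus B_r$. For $R\gg r$ the first term dominates on $\partial B_R$. By \eqref{e.twosided}, $w_s$ fits $U$ at $z$, with $r$, $R$ and $c$ independent of $z$, $t$ and $\delta$.

If $|\sigma_z|\ge S-1$, then $\kappa(s)=0$ and $w_s=P_+$. In this case \eqref{e.local3} gives $\pm(P-U_z)\ge2\ep_r-\ep_r-o(1)$ in all of $B_{2r}$.

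We now apply this in the four cases. For the advancing family and the sign $-$, Lemma \ref{l.glue} gives $Q^\delta_\adv\ge\alpha$. For the advancing family and the sign $+$, any supersolution with $u\ge U_z$ on $\partial B_R$ satisfies $u\ge w_s$ in $B_R$, by Theorem \ref{t.cite3}(i). So Lemma \ref{l.slide} gives $Q^\delta_\adv\le\alpha$. For the receding family, the sign $+$ and Lemma \ref{l.glue} give $Q^\delta_\rec\le\alpha$. The sign $-$, Theorem \ref{t.cite3}(ii) and Lemma \ref{l.slide} give $Q^\delta_\rec\ge\alpha$.

In each case $\alpha$ is given by \eqref{e.slope} or its receding version. We let $\delta\to0$, then $\ep\to0$, and finally optimize over $g_0$ by Lemma \ref{l.riemann}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.3d}]
Every $(e_*,a_*)\in S^{d-1}\times[0,\infty]$ occurs as a limit in Proposition \ref{p.3d}. To see this, take rational $e\to e_*$ with $H(e)\to\infty$, and choose $\delta\to0$ so that $1/(\delta H(e))\to a_*$. Since the proposition holds along every such sequence, a diagonal argument shows that its two limits are continuous functions of $(e_*,a_*)$. We may therefore replace $(e_*,a_*)$ by $(e,a)$, at the cost of $o(1)$. Uniformity follows from the compactness of $S^{d-1}\times[0,\infty]$.
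\end{proof}

\section{Asymptotics in $d=2$}

\subsection{Rows of defects}
In this section we write $A_\delta$ and $\beta_\delta$ for the quantities in \eqref{e.params}. Passing to a subsequence, we assume that $e\to e_*$, $a\to a_*$, $A_\delta\to A$ and $\beta_\delta\to\beta_*\in[0,\infty]$. We assume also that $\beta_\delta$ is either always or never zero. Set
\begin{align*}
A'&=2-A,&\beta&=\beta_*,&N&=\ell^{1/4},&&\text{if }\beta_*>0,\\
A'&=0,&\beta&=\infty,&N&=\min\{\ell^{1/4},1/\beta_\delta\},&&\text{if }\beta_*=0.
\end{align*}
We define $\Sigma$, $T$ and $\Gamma$ by \eqref{e.Gamma} with these limiting parameters. When $\beta=\infty$, a sum over multiples $n\beta$ consists of the term $n=0$ alone. Put
\[
D_*(\hat s)=\cM_{a_*}\big[\Gamma\one_{(\hat s-\beta,\hat s]}\big].
\]
If $a>0$, then $\beta_\delta$ is an integer multiple of $a$. So for $\beta<\infty$, either $a_*=0$ or $\beta$ is an integer multiple of $a_*$. In both cases $\cM_{a_*}[f]$ is a monotone function of the periodization $\sum_nf(\cdot+n\beta)$.

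\begin{lemma}\label{l.limit}
The function $D_*$ is continuous. If $k_\delta\to k$, then $D_{\delta,e}(k_\delta)/(1+a)\to D_*(T(Ak))$.
\end{lemma}

\begin{proof}
Since $\Gamma$ is nondecreasing, the largest Riemann sum of $\Gamma\one_{(\hat s-\beta,\hat s]}$, for a mesh $a>0$ which divides $\beta$, is $a\sum_{0\le j<\beta/a}\Gamma(\hat s-ja)$. The same formula holds before the limit. It gives the first claim, and the second when $\beta_*>0$.

If $\beta_\delta=0$, then $H(e)=|\zeta|$ and $a\ge\ell/2$, and both sides are $k$ in the limit. If $0<\beta_\delta\to0$, then $a\to0$. Now $D_{\delta,e}(k_\delta)$ lies between the values of $\beta_\delta A_\delta^{-1}\sum_{n\ge0}(\theta-n\beta_\delta)_+$ at $\theta=A_\delta k_\delta-\beta_\delta$ and at $\theta=A_\delta k_\delta$. Both tend to $Ak^2/2=D_*(Ak)$.
\end{proof}

The \emph{row} of a site $z$ is $z+\Z\zeta$ if $\beta<\infty$, and it is $\{z\}$ if $\beta=\infty$.

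\begin{lemma}\label{l.rows}
There is $\rho_1\ge1/5$ such that the barriers of Proposition \ref{p.linear} have the following properties.
\begin{enumerate}
\item Sites of $Z$ in different rows have projections more than $2\rho_1$ apart. If $\beta<\infty$, then $s_{z+n\zeta}=s_z+n(\beta+o(1))$. In particular each row has a bounded number of sites in $Z$.
\item For $z,\tilde z\in Z$ in the same row,
\[
\log_+\frac{\rho_1}{\delta+|z'-\tilde z'|}=\ell\big(A\one_{z=\tilde z}+A'+o(1)\big).
\]
\item $|\sigma_z/\ell-s_z|\le C$ for all $z\in\Z^2$, with $C$ independent of $K_0$ and $b$. For $z\in Z$,
\begin{equation}\label{e.height}
\frac{\sigma_z}\ell=s_z-Am_z-A'\sum_{\tilde z\in\mathrm{row}(z)}m_{\tilde z}+o(1).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel in \eqref{e.value} is $\log\big(\rho/(\delta+|y-z'|)\big)+O(1)$, and the error there is $o(h)$.

Suppose first that $\beta_*=0$. Then $\zeta\cdot e\le\tau\le\delta\ell^2$. Rotating by a right angle, we see that $|\xi|=|\zeta|$, so $\rho$ is comparable to $|\zeta|$. Let $\bn$ be the difference of two sites of $Z$ whose projections are within $40\rho$. By \eqref{e.slab}, $|\bn\wedge\zeta|\le C|\zeta|h\le C/\ell$, so $\bn\in\Z\zeta$. Thus (i) and (ii) hold with $\rho_1=|\zeta|/5$. The sum in \eqref{e.value} has a bounded number of terms. At $y=z'$ with $z\in Z$, the kernel of $z$ is $A\ell+o(\ell)$ and the other kernels are $O(1)$. This gives (iii).

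Now suppose that $\beta_*>0$. If $\bn\in\Z^2\setminus\Z\zeta$ and $|\bn\cdot e|\le\delta\ell^2$, then $|\bn|\ge|\zeta|$, so
\begin{equation}\label{e.other}
1\le|\bn\wedge\zeta|\le2\delta\ell^2|\bn|.
\end{equation}
Since $\tau<\zeta\cdot e$, this applies to the rotation of $\xi$. Hence $1/(2\delta\ell^2)\le\rho\le C/\delta$, and $|\zeta|\le4\rho$. Take $\rho_1=1/(10\delta\ell^2)$. Then (i) follows from \eqref{e.slab}, \eqref{e.other} and \eqref{e.scales}. Both $\log\rho$ and $\log\rho_1$ equal $\ell+O(\log\ell)$, while $\log|\zeta|=(A_\delta-1)\ell$. This gives (ii), also with $8\rho$ in place of $\rho_1$. At most one row has a site of $Z$ projecting within $\rho_1$ of a given point $y$. By \eqref{e.count}, all other rows together contribute $O(\delta N\log\ell)=o(h)$ to \eqref{e.value}. This gives (iii).
\end{proof}

By (iii), for large $K_0$ all sites outside $Z$ have $|\sigma_z|\ge\ell$. In the next two subsections $k=k_\adv(e_*)$, which is finite by Theorem \ref{t.finite}, and $\bar s=T(Ak)$.

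\subsection{Asymptotic lower bound}
Formula \eqref{e.height} locates the free boundary only up to $o(\delta\ell)$, which is not enough to place it on a defect. We correct the charges row by row.

\begin{proposition}\label{p.lower}
$\displaystyle\liminf\frac{Q^\delta_\adv(e)-1}{\pi\delta^2\ell(1+a)}\ge D_*(\bar s)$.
\end{proposition}

\begin{proof}
We first assume that $k>0$, and fix $\hat s\in(0,\bar s)$. Then $0<T^{-1}(\hat s)<Ak$.

\emph{Step 1: the profile.} Define $f=0$ on $(\hat s,\infty)$, and
\[
f(s+n\beta)=\frac1A\big(T^{-1}(s)+n\beta\big)_+\qquad\text{for }s\in(\hat s-\beta,\hat s],\ n\le0.
\]
This function is left continuous, piecewise continuous, and supported in $[0,\hat s]$. Its periodization equals $\Gamma$ on $(\hat s-\beta,\hat s]$, so $\cM_{a_*}[f]=D_*(\hat s)$. Let $g_0$ be a profile with $0\le g_0\le f$. Let $0\le\vartheta\le1$ be a profile equal to $1$ on $[-2,\hat s+1]$. Put $g=g_0-\ep\vartheta$, with $\ep>0$ small. Take the barrier $v^t$ with maximal flux, and call its heights $\sigma_z^0$.

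\emph{Step 2: additional charges.} Choose $\Lambda_0$ on $(0,\infty)$, vanishing on $[1,\infty)$, such that $r\Lambda_0'(r)$ is smooth, nonincreasing, and equal to $1$ on $(0,1/2]$. Let
\[
\Lambda(y)=\Lambda_0(|y|/\rho_1)+(\Phi-\Phi^{b\delta})(y).
\]
This function is smooth, radial and supported in $\overline{B_{\rho_1}}$. The sum $\Lambda+\Phi^{b\delta}$ is superharmonic, and it is constant in $B_{1/10}$. Also $|D^j\Lambda|\le C|y|^{-j}$ for $j=1,2$, and
\[
-\Lambda(y)=\log_+\frac{\rho_1}{\delta+|y|}+O(1).
\]
Let $c_z\ge0$, $z\in Z$, be bounded. By Lemma \ref{l.rows}(i),
\[
v=v^t+\delta\sum_zc_z\Lambda(\cdot-z')
\]
is a linear barrier of sign $-$, with the same flux and with charges $k_z=m_z+c_z$. By Lemma \ref{l.rows}(ii), it satisfies Lemma \ref{l.rows}(iii) with $k_z$ in place of $m_z$.

In each row let $I$ be the set of sites with $-1\le s_z\le\hat s$. We put $c_z=0$ off $I$. On $I$ we let $(c_z)$ minimize
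\[
-\frac12\sum_{z,\tilde z\in I}\Lambda(z'-\tilde z')c_zc_{\tilde z}-\sum_{z\in I}(\sigma_z^0-S)c_z
\]
over nonnegative vectors. The matrix of the quadratic part is $\ell(A\one_{z=\tilde z}+A'+o(1))$, which is positive definite. So the minimizer exists, and for small $\delta$ it has a bound independent of $b$ and $S$. We may thus fix $K_0$ and $b$ before $S$. The optimality conditions read
\begin{equation}\label{e.KKT}
\sigma_z\le S\ \text{ for }z\in I,\qquad\sigma_z=S\ \text{ if }c_z>0.
\end{equation}

\emph{Step 3: three types of site.} Fix $k'$ with $T^{-1}(\hat s)/A<k'<k$. We claim that, for small $\ep$ and then small $\delta$, every site satisfies one of the following:
\[
\text{(a) }\ |\sigma_z|>S,\ k_z\le0;\qquad\text{(b) }\ k_z\le-\ep/2;\qquad\text{(c) }\ \sigma_z=S,\ k_z\le k'.
\]
Sites outside $Z$ satisfy (a). Since $g\le0$ in a neighborhood of $(-\infty,-1]\cup[\hat s,\infty)$, every site outside $I$ has $k_z=m_z\le0$. If $\beta=\infty$ and $s_z>\hat s$, then \eqref{e.height} gives (a).

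For the remaining sites it suffices to verify the claim along an arbitrary sequence of rows, after passing to a subsequence on which $I$ is constant and the numbers $s_z$, $k_z$ and $\sigma_z/\ell$ converge. Label the sites of the row so that those with $s_z\le\hat s$ have the labels $n\le0$. In the limit their heights are $s+n\beta$, with $s\in[\hat s-\beta,\hat s]$. We write $m_n$ and $k_n$ for the limiting charges, and set
\[
\Theta=s-A'\sum_nk_n,\qquad\Theta_0=T^{-1}(s).
\]
Then $\sigma_z/\ell\to\Theta+n\beta-Ak_n$. For $n\in I$, \eqref{e.KKT} and the choice of $g$ give
\begin{equation}\label{e.rowlimit}
k_n=\max\Big\{m_n,\frac{\Theta+n\beta}A\Big\},\qquad-\ep\le m_n\le\frac{(\Theta_0+n\beta)_+}A-\ep.
\end{equation}
At $s=\hat s-\beta$ the last inequality holds by the continuity of $g_0$. For $n\notin I$ we have $-\ep\le k_n=m_n\le0$, and only boundedly many of these are nonzero. If $n\notin I$ and $n\le0$, then $\Theta_0+n\beta\le s+n\beta\le-1$.

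Regard $\Theta+A'\sum_nk_n$ as a function of $\Theta$ through \eqref{e.rowlimit}. It has slope at least $1$, and its value at $\Theta_0$ lies between $T(\Theta_0)-C\ep$ and $T(\Theta_0)=s$. Therefore
\[
\Theta_0\le\Theta\le\Theta_0+C\ep.
\]
In particular $k_n\le T^{-1}(\hat s)/A+C\ep<k'$, so the sites with $c_z>0$ satisfy (c). A site of $I$ with $c_z=0$ has $m_n\ge(\Theta_0+n\beta)/A$. By \eqref{e.rowlimit} this forces $m_n=-\ep$, and (b) holds. For $n\notin I$ with $n\le0$, the limit of $\sigma_z/\ell$ is at most $-1+C\ep<0$. For $n\ge1$ it is at least $\Theta_0+\beta\ge T^{-1}(\hat s)>0$, because $T^{-1}$ is $1$-Lipschitz. These sites satisfy (a). The claim is proved, and it implies \eqref{e.contact}.

\emph{Step 4: gluing.} Fix a proper solution $w$ with direction $e_*$ and capacity $k''>k'$. Take $S$ large and $r=2S$. At a site of type (c), \eqref{e.local2} gives
\[
U_z\ge x\cdot e_*+S-C\log S\ \text{ in }B_{2r},\qquad U_z\le x\cdot e_*+k'\log R+CS\ \text{ on }\partial B_R.
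\]
By \eqref{e.expansion} and \eqref{e.twosided}, $w$ fits if $S$ and then $R$ are large. At a contact site of type (b),
\[
U_z\ge x\cdot e_*-S-C\log S\ \text{ in }B_{2r},\qquad U_z\le x\cdot e_*-\tfrac\ep2\log R+CS\ \text{ on }\partial B_R.
\]
Here the planar solution $(x\cdot e_*-2S)_+$ fits. By Lemma \ref{l.glue} and \eqref{e.slope}, the lower limit in the proposition is at least $\cM_{a_*}[g]$. We let $\ep\to0$, optimize over $g_0$ by Lemma \ref{l.riemann}, and let $\hat s\to\bar s$.

Finally, if $k=0$, then $D_*(\bar s)=0$. We take $g=-\ep\vartheta$, with $\vartheta=1$ on $[-1,1]$, and add no charges. All charges are nonpositive. By \eqref{e.height}, contact sites have $|s_z|\le C\ep+o(1)$, so they are of type (b). Step 4 applies with planar solutions only.
\end{proof}

\subsection{Asymptotic upper bound}

\begin{proposition}\label{p.upper}
$\displaystyle\limsup\frac{Q^\delta_\adv(e)-1}{\pi\delta^2\ell(1+a)}\le D_*(\bar s)$.
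\end{proposition}

\begin{proof}
For a profile $g$ define
\[
\sigma[g](s)=s-Ag(s)-A'\sum_ng(s+n\beta).
\]
Suppose that
\begin{equation}\label{e.free}
g\ge0,\qquad\text{and}\qquad g>k\ \text{ on the compact set }\{\sigma[g]=0\}.
\end{equation}
Take the barriers $U^t$ of sign $+$, with $S=6$ and $r=S+3b$. No charge is negative, so \eqref{e.contact} holds. By Lemma \ref{l.rows}, a contact site has $\sigma[g](s_z)=o(1)$. So there is $k''>k$ with $m_z\ge k''$ at all contact sites.

Let $u$ be a supersolution with $u\ge U_z^t$ on $\partial B_R$. By \eqref{e.local2}, $u\ge x\cdot e_*+m_z\log R-C$ there. For large $R$, Lemma \ref{l.release} extends this inequality to $B_R$. By \eqref{e.local2} again, $u\ge U_z^t+1$ in $B_{2r}$. Lemma \ref{l.slide} and \eqref{e.slope} now show that the upper limit is at most $\cM_{a_*}[g]$.

It remains to find suitable profiles. Let $0<\ep<\beta$ and $\hat s=\bar s+\ep$. Let $\phi$ be Lipschitz and nonincreasing, equal to $1$ on $(-\infty,\hat s]$ and to $0$ on $[\hat s+\ep,\infty)$. Define $\Theta(s)$ by
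\[
\Theta+\frac{A'}A\sum_n\phi(s+n\beta)(\Theta+n\beta)_+=s.
\]
The sum is locally finite. The left side has slope at least $1$ in $\Theta$ and is nonincreasing in $s$. So $\Theta$ is well defined, increasing and locally Lipschitz, with $\Theta(s)\le s$. If $\beta<\infty$, uniqueness gives $\Theta(s+\beta)=\Theta(s)+\beta$. Also $\Theta(\hat s)=T^{-1}(\hat s)>Ak$.

Let $g_0=\phi\,\Theta_+/A$. This is a profile, and its periodization $\bar g$ satisfies $\Theta=s-A'\bar g$. For $s\in(\hat s+\ep-\beta,\hat s+\ep]$ the terms with $n\ge1$ vanish, so $\bar g\le\Sigma(s-A'\bar g)$. Since $\Gamma=\Sigma(s-A'\Gamma)$ and $\Sigma$ is nondecreasing, $\bar g\le\Gamma$ on this interval. Hence
\[
\cM_{a_*}[g_0]\le D_*(\bar s+2\ep).
\]
Choose $0<\ep'<\Theta(\hat s)-Ak$. We have $\sigma[g_0]=\Theta-\phi\,\Theta_+$, which is nonpositive on $(-\infty,\hat s]$. So $\sigma[g_0](s)=\ep'$ implies $s>\hat s$, and then $Ag_0(s)=\Theta(s)-\ep'>Ak$. Therefore $g=g_0(\cdot+\ep')$ satisfies \eqref{e.free}. It has the same Riemann sums as $g_0$, and we let $\ep\to0$.
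\end{proof}

\begin{proof}[Proof of Theorem \ref{t.2d}]
Propositions \ref{p.lower} and \ref{p.upper} and Lemma \ref{l.limit} give the advancing formula along every sequence with $e\to e_*$, with $k_\adv(e_*)$ in place of $k_\adv(e)$.

For the receding formula take $k=-k_\rec(e_*)$, and replace each profile $g(s)$ by $-g(-s)$. The relation \eqref{e.height} is unchanged when all heights and charges change sign, and Sections \ref{s.linear} and \ref{s.barriers} cover both signs. In Proposition \ref{p.lower} we add charges $c_z\le0$, so that $\sigma_z\ge-S$ on the sites with $-\hat s\le s_z\le1$. We obtain a barrier of sign $+$. A proper solution with capacity below $-k'$ fits at the sites of type (c), and $(x\cdot e_*+2S)_+$ fits at those of type (b). In Proposition \ref{p.upper} we use barriers of sign $-$, and the subsolution parts of Lemmas \ref{l.release} and \ref{l.slide}.

Every $e_*$ is a limit of rational directions $e$, and we can take $\delta$ so small that $\beta_\delta=0$. Along every such sequence the normalized advancing slope of Proposition \ref{p.lower} tends to $k_\adv(e_*)$. A diagonal argument shows that $k_\adv$ is continuous, and the same holds for $k_\rec$. By Lemma \ref{l.limit} we may now evaluate the capacities at $e$. Every sequence $(\delta,e)$ with $\delta\to0$ has a subsequence of the kind considered, so the convergence is uniform.
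\end{proof}

\section{Irrational directions and pinning at every direction}

We return to the notation \eqref{e.params}--\eqref{e.Gamma}.

\begin{lemma}\label{l.bounds}
If $\beta>0$ and $\bar s=T(Ak)$, then $\frac A2k^2\le\int_{\bar s-\beta}^{\bar s}\Gamma\le k^2$.
\end{lemma}

\begin{proof}
We may assume $k>0$. Let $E(s)$ be the maximum, over finitely supported nonnegative sequences $(m_n)_{n\ge0}$, of
\[
J_s(m)=\sum_n(s-n\beta)m_n-\frac A2\sum_nm_n^2-\frac{A'}2\Big(\sum_nm_n\Big)^2.
\]
The maximizer is $m_n=(T^{-1}(s)-n\beta)_+/A$, so $E'=\Gamma$. The integral is thus $E(\bar s)-E(\bar s-\beta)$. Shifting the index shows that $E(\bar s-\beta)$ is the maximum of $J_{\bar s}$ under the constraint $m_0=0$. The maximizer of $J_{\bar s}$ has $m_0=k$. Changing only this entry to $0$ lowers $J_{\bar s}$ by $\frac12(A+A')k^2=k^2$. By strong concavity, any competitor with $m_0=0$ lowers it by at least $\frac A2k^2$.
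\end{proof}

\begin{proof}[Proof of Corollary \ref{c.irrational}]
Write $\mu=\mu(e)$. Here $a=0$, $\beta>0$ and $|\zeta|\to\infty$. Since $\zeta\cdot e\le\delta\ell^2$, the definition of $\mu$ gives $\liminf A\ge1+1/(\mu-1)$. By Theorem \ref{t.2d} and Lemma \ref{l.bounds}, all limit points lie between the two stated values. This finishes the proof if $\mu=2$.

Given any $\delta$, decrease it until $\delta\ell^2=\zeta\cdot e$. The vector $\zeta$ remains a shortest admissible one, and now $\beta=\ell$. For small such $\delta$ we have $\Gamma(s)=s_+/2$ for $s\le\bar s=2k$, so $D_{\delta,e}(k)=k^2$. This gives the upper limit.

If $\mu>2$, take irreducible $\bn$ with $\bn\cdot e>0$, $|\bn|\to\infty$ and $\log(1/(\bn\cdot e))/\log|\bn|\to\mu-1$. Put $\delta=\bn\cdot e$. Eventually $|\bn|<1/(2\delta\ell^2)$, so $\zeta=\bn$ by \eqref{e.other}. Then $\beta=1/\ell\to0$ and $A\to1+1/(\mu-1)$. As in Lemma \ref{l.limit}, $D_{\delta,e}(k)-Ak^2/2\to0$. This gives the lower limit.
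\end{proof}

\begin{proof}[Proof of Corollary \ref{c.all}]
The upper bound follows by taking any irrational direction.

Let $d=2$. By \cite[Corollary 6.2]{FK}, a nonzero $q\in C_c^1(B_1)$ has $k_\adv>0$ at every direction if $q\ge0$, and $k_\rec<0$ at every direction if $q\le0$. By continuity, the capacity in question is bounded away from zero. If $\beta>0$, then $D_{\delta,e}(k)\ge\max\{k^2/2,ak\}$, by Lemma \ref{l.bounds} and the inequalities $\cS_a\ge\cS_0$ and $\Gamma(\bar s)\ge k$. If $\beta=0$, then $a\ge\ell/2$ and $D_{\delta,e}(k)=ak$. In both cases $D_{\delta,e}(k)\ge c(1+a)$, and Theorem \ref{t.2d} gives the lower bound.

Let $d\ge3$, $s\in(1,2)$, $k=2^{3-d}/d$ and $P=x\cdot e+s-k|x|^{2-d}$. On $\{P=0\}$,
\[
|\nabla P|^2=1+k(d-2)|x|^{-d}\big(dk|x|^{2-d}-2s\big).
\]
This is at most $1$ if $|x|\ge1/2$. If $|x|<1/2$, then $k|x|^{2-d}\le5/2$, so $|\nabla P|$ is bounded by a dimensional constant. Thus $P_+$ is a supersolution of the single-site problem when $C_d$ is large. By Theorem \ref{t.cite3}(i) in large balls, $w^\adv_{s'}\le P_+$ for $s'<s$. Evaluating at $Re$, and letting $s'\uparrow s$ and then $R\to\infty$, gives $\kappa_\adv(s)\ge k$.

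The planar solution of height $s$ shows that $\kappa_\rec(s)\le0$. Since $\kappa_\rec\le\kappa_\adv$ almost everywhere, we get $\int(\kappa_\adv-\kappa_\rec)\ge k$ at every direction. As $\cS_a\ge\cS_0$, the sum $\cM_a[\kappa_\adv]+\cM_a[-\kappa_\rec]$ is positive for finite $a$, and it is at least $k$ for $a=\infty$. It is continuous on $S^{d-1}\times[0,\infty]$, by the proof of Theorem \ref{t.3d}. So it has a positive minimum, and Theorem \ref{t.3d} gives the lower bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CSM} X. Cabr\'e and J. Sol\`a-Morales, \emph{Layer solutions in a half-space for boundary reactions}, Comm. Pure Appl. Math. \textbf{58} (2005), 1678--1732.

\bibitem{CL} L. Caffarelli and K.-A. Lee, \emph{Homogenization of oscillating free boundaries: the elliptic case}, Comm. Partial Differential Equations \textbf{32} (2007), 149--162.

\bibitem{F} W. M. Feldman, \emph{Limit shapes of local minimizers for the Alt--Caffarelli energy functional in inhomogeneous media}, Arch. Ration. Mech. Anal. \textbf{240} (2021), 1255--1322.

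\bibitem{FK} W. M. Feldman and I. C. Kim, \emph{The pinning effect of dilute defects}, arXiv:2512.11152. Statement numbers refer to the revised version, which has \cite{FK2} as its companion.

\bibitem{FK2} W. M. Feldman and I. C. Kim, \emph{Solutions of the Bernoulli one-phase problem with a defect}, arXiv:2609.17066.

\bibitem{GRTB} A. Gauthier, M. Rivetti, J. Teisseire and E. Barthel, \emph{Role of kinks in the dynamics of contact lines receding on superhydrophobic surfaces}, Phys. Rev. Lett. \textbf{110} (2013), 046101.

\bibitem{GL} P. M. Gruber and C. G. Lekkerkerker, \emph{Geometry of Numbers}, 2nd ed., North-Holland, 1987.

\bibitem{JdG} J. F. Joanny and P. G. de Gennes, \emph{A model for contact angle hysteresis}, J. Chem. Phys. \textbf{81} (1984), 552--562.

\bibitem{MP} R. Monneau and S. Patrizi, \emph{Homogenization of the Peierls--Nabarro model for dislocation dynamics}, J. Differential Equations \textbf{253} (2012), 2064--2105.

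\bibitem{T} J. F. Toland, \emph{The Peierls--Nabarro and Benjamin--Ono equations}, J. Funct. Anal. \textbf{145} (1997), 136--150.

\end{thebibliography}

\end{document}
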